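\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\ex{\mathrm{ex}}
\newcommand\E{\mathbb{E}}
\newcommand\av[1]{\left\langle #1\right\rangle}

\title{Rainbow Tur\'an numbers of long paths and large trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The rainbow Tur\'an number $\ex^*(n,F)$ is the largest size of an $n$-vertex graph that has a proper
edge-coloring in which every copy of $F$ repeats a color. For the path with $l$ edges we prove that
$\ex^*(n,P_l)\le(l/2+O(\sqrt l\log^{3/2}l))n$. The coefficient $1/2$ is best possible, and replaces the
$3/2$ of Johnston, Palmer and Sarkar and the $9/7$ of Ergemlidze, Gy\H ori and Methuku. We also prove the
asymptotically sharp bound $\ex^*(n,T)\le(1/2+o(1))kn$ for all trees $T$ with $k$ edges and maximum degree
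$o(\sqrt{k/\log k})$.
\end{abstract}

\section{Introduction}

An edge-colored graph is {\it rainbow} if no two of its edges have the same color. The {\it rainbow Tur\'an
number} $\ex^*(n,F)$ is the largest size of an $n$-vertex graph that can be properly edge-colored without
creating a rainbow copy of $F$. It is at least the ordinary Tur\'an number $\ex(n,F)$, and Keevash, Mubayi,
Sudakov and Verstra\"ete~\cite{KMSV} showed that the two are asymptotically equal when $F$ is not bipartite.
Johnston, Palmer and Sarkar~\cite{JPS} found the exact value for forests of stars and large $n$. For the path
$P_l$ with $l$ edges, their bounds
\[
\frac{l-1}{2}n-O_l(1)\le\ex^*(n,P_l)\le\left\lceil\frac{3l-2}{2}\right\rceil n
\]
leave a factor of about three. To our knowledge, the best general upper bound so far is $(9l+5)n/7$, due to
Ergemlidze, Gy\H ori and Methuku~\cite{EGM}, who raised the problem of getting below $(l-1)n$. Here we close
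the gap asymptotically, by proving that
\[
\ex^*(n,P_l)\le\left(\frac l2+O\big(\sqrt l\log^{3/2}l\big)\right)n.
\]
We then obtain the same leading term for every large tree whose maximum degree is not too big. The argument
for paths also sharpens results of Buci\'c, Frederickson, M\"uyesser, Pokrovskiy and Yepremyan~\cite{BFMPY}
and of Wilson~\cite{Wi} on regular graphs and digraphs.

Our starting point is the recent proof of the Erd\H os--S\'os conjecture found by GPT-6 Astra
(see~\cite{RS,Wo}), which follows rooted trees through the initial segments of a vertex ordering. Increasing
set systems and the Margulis--Russo formula already appear in its extension to Eulerian digraphs by Mubayi and
Verstra\"ete~\cite{MV}. We sample colors as well as vertices, as is common in rainbow problems~\cite{BFMPY,MPS}.
Adding an edge then affects two coordinates at once, which creates second-order terms that are absent from the
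uncolored problem. Our main contribution is a way of controlling these terms.

\section{Paths}

By the theorem of Erd\H os and Gallai~\cite{EG}, $\ex(n,P_l)\le(l-1)n/2$, with equality for disjoint copies of
$K_l$. The rainbow number is somewhat larger: Johnston and Rombach~\cite{JR} showed that
$\ex^*(n,P_l)\ge ln/2-O_l(1)$ for $l\ge3$. This is tight for $l=3,4$ by~\cite{JPS}, and for $l=5$ by a theorem of
Halfpap~\cite{H}. We show that it is asymptotically tight as $l$ grows. From now on, all implied constants are
absolute and logarithms are natural.

\begin{theorem}\label{t:paths}
For all $l\ge2$ and all $n$,
\[
\ex^*(n,P_l)\le\left(\frac l2+O\big(\sqrt l\log^{3/2}l\big)\right)n.
\]
\end{theorem}

Rainbow paths of nearly optimal length were previously known in regular host graphs. Alon, Pokrovskiy and
Sudakov~\cite{APS} found one of length $n-o(n)$ in every properly colored $K_n$, and Bowtell, Montgomery,
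M\"uyesser and Pokrovskiy~\cite{BMMP} reached $n-2$ for large $n$. Length $d-o(d)$ was obtained for $d$-regular
graphs in~\cite{BFMPY}, and for $d$-regular digraphs in~\cite{Wi}. These results do not give
Theorem~\ref{t:paths}: for large $N$, the graph $K_{s,N}$ has average degree nearly $2s$, but no subgraph of
minimum degree above $s$.

It takes no extra work to treat digraphs. These have no loops or repeated arcs, but may contain both $uv$ and
$vu$. A coloring is proper if arcs with a common head, or with a common tail, have different colors.

\begin{theorem}\label{t:digraph}
Let $H$ be a properly colored digraph with $n$ vertices and $dn$ arcs, where $d\ge2$. Suppose that each vertex
$u$ has in-degree and out-degree both equal to some $d_u\ge d/2$. Then $H$ has a rainbow directed path of length
at least $d-O(\sqrt d\log^{3/2}d)$.
\end{theorem}

In particular, the error $o(d)$ in~\cite{BFMPY,Wi} can be taken to be $O(\sqrt d\log^{3/2}d)$.
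Theorem~\ref{t:paths} follows at once.

\begin{proof}[Proof of Theorem~\ref{t:paths}]
Let $G$ be properly colored with no rainbow $P_l$, and take a subgraph whose average degree $d$ is as large as
possible. We may assume that $d\ge2$. The subgraph has minimum degree at least $d/2$, since deleting a vertex of
smaller degree would raise the average. Replace each of its edges by two opposite arcs of the same color.
Theorem~\ref{t:digraph} gives $l>d-O(\sqrt d\log^{3/2}d)$, and so $d\le l+O(\sqrt l\log^{3/2}l)$. Finally,
$e(G)\le dn/2$.
\end{proof}

The proof of Theorem~\ref{t:digraph} needs some notation and two lemmas, all of which will be used again for trees.
Write $c$ for the coloring, and $\Omega$ for the disjoint union of the set of vertices and the set of colors.
Given $0<t<1$, let $S\subseteq\Omega$ contain each element independently with probability $t$, and put
$q=t(1-t)$. For $x\in\Omega$ and $f:2^\Omega\to\mathbb R$, define
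\[
\chi_x=\frac{\mathbf 1_{x\in S}-t}{q},\qquad
\partial_xf(S)=f(S\cup\{x\})-f(S\setminus\{x\}),\qquad
I(f)=\sum_{x\in\Omega}\E\,\partial_xf.
\]
The $\chi_x$ are independent, with mean $0$, variance $1/q$ and $|\chi_x|\le1/q$, and
$\E[f\chi_x]=\E\,\partial_xf$. The expectation of $f$ is affine in the inclusion probability of each element
$x$, with slope $\E\,\partial_xf$. This gives the Margulis--Russo formula $I(f)=\frac{d}{dt}\E f$. If $f$ is
increasing (with respect to inclusion) and takes values in $[0,1]$, it follows that
\begin{equation}\label{e:russo}
I(f)\ge0\qquad\text{and}\qquad\int_0^1I(f)\,dt\le1.
\end{equation}

A {\it pair} will mean a set consisting of one vertex and one color, and a {\it pairing} is a set of disjoint
pairs. For a pair $p$ and a pairing $M$, put
\[
\alpha_pf(S)=f(S\cup p)-f(S),\qquad\beta_pf(S)=f(S)-f(S\setminus p),\qquad
g_M=\sum_{\{x,y\}\in M}\chi_x\chi_y.
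\]

\begin{lemma}\label{l:expand}
If $f$ is increasing and $M$ is a pairing, then
\[
\sum_{p\in M}\E\,\alpha_pf\le(1-t)I(f)+(1-t)^2\,\E[fg_M],\qquad
\sum_{p\in M}\E\,\beta_pf\le tI(f)-t^2\,\E[fg_M].
\]
Moreover $|\E[fg_M]|\le I(f)/q$, so both sums are at most $2I(f)/q$.
\end{lemma}

\begin{proof}
Let $p=\{x,y\}$. Changing the inclusion probabilities of both $x$ and $y$ from $t$ to $t+\theta$ changes $\E f$ by
\[
\theta(\E\,\partial_xf+\E\,\partial_yf)+\theta^2\,\E\,\partial_x\partial_yf,
\]
and $\E\,\partial_x\partial_yf=\E[f\chi_x\chi_y]$. Take $\theta=1-t$ or $\theta=-t$ and sum over $M$. The two
inequalities follow, because the pairs are disjoint and every $\partial_xf$ is nonnegative. For the last claim,
sum the bound $|\E[f\chi_x\chi_y]|=|\E[\chi_y\partial_xf]|\le\E\,\partial_xf/q$ over $M$.
\end{proof}

The term $\E[fg_M]$ can be as large as $I(f)$. The next lemma says that it changes little when $f$ is replaced by
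a nearby function, and that it is small on average when a single $f$ is tested against many pairings.

\begin{lemma}\label{l:small}
Let $\lambda\ge1$.

\noindent{\rm(i)} If $F:2^\Omega\to[-1,1]$ and $M$ is a pairing with $q^2|M|\ge\lambda$, then
\[
\frac{|\E[Fg_M]|}{|M|}\le\frac4q\sqrt{\frac{\lambda}{|M|}}\,\big(\E|F|+e^{-\lambda}\big).
\]
{\rm(ii)} Let $f:2^\Omega\to[0,1]$ be increasing, let $M_1,M_2,\ldots$ be finitely many pairings, no two of which
contain the same pair, and let $\mu_1,\mu_2,\ldots\ge0$. Then
\[
\Big|\sum_i\mu_i\,\E[fg_{M_i}]\Big|\le
\Bigg(2\sqrt{\frac\lambda q\sum_i\mu_i^2}+\frac{2\lambda}q\max_i\mu_i\Bigg)I(f)
+\frac{2e^{-\lambda}}q\sum_i\mu_i|M_i|.
\]
\end{lemma}

\begin{proof}
Let $X$ be a sum of independent variables of mean zero, each of absolute value at most $\nu$, with
$\E X^2\le\sigma^2$. Put $\theta=2\sigma\sqrt\lambda+2\nu\lambda$. Bernstein's inequality gives
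\[
\mathbb P(|X|>\theta)\le2\exp\left(-\frac{\theta^2}{2\sigma^2+2\nu\theta/3}\right)\le2e^{-2\lambda}.
\]
Using Cauchy--Schwarz on the event $|X|>\theta$, we see that whenever $|F|\le1$,
\begin{equation}\label{e:trunc}
|\E[FX]|\le\big(2\sigma\sqrt\lambda+2\nu\lambda\big)\E|F|+2e^{-\lambda}\sqrt{\E X^2}.
\end{equation}
For (i), take $X=g_M$, $\sigma=\sqrt{|M|}/q$ and $\nu=1/q^2$. The hypothesis says that
$\nu\lambda\le\sigma\sqrt\lambda$.

For (ii), write $\sum_i\mu_ig_{M_i}=\sum_x\chi_xX_x$, where $x$ runs over the vertices and $X_x$ is the sum of
$\mu_i\chi_y$ over all $(i,y)$ with $\{x,y\}\in M_i$. Each index $i$ and each color $y$ occurs at most once in
$X_x$. Hence \eqref{e:trunc} applies to $X_x$, with $\sigma^2=\sum_i\mu_i^2/q$ and $\nu=\max_i\mu_i/q$. Since $X_x$
depends only on the colors in $S$, we have $\E[f\chi_xX_x]=\E[X_x\partial_xf]$. Now take $F=\partial_xf\ge0$ in
\eqref{e:trunc} and sum over $x$, noting that $\sum_x\sqrt{\E X_x^2}\le\sum_i\mu_i|M_i|/q$.
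\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:digraph}]
Let $m=dn$, and let $L\ge1$ be the greatest length of a rainbow directed path in $H$. We may assume that $d$ is
large and $L\le d$. For each vertex $u$, consider the rainbow directed paths that start at $u$ and have all their
other vertices, and all their colors, in $S$. Let $f_u(S)$ be the greatest length of such a path, divided by $L$.
Then $f_u$ is increasing, with values in $[0,1]$.

If $uv$ is an arc, then it can be placed in front of any rainbow path from $v$ that avoids $u$ and $c(uv)$. Thus
\[
f_u(S\cup\{v,c(uv)\})\ge f_v(S\setminus\{u,c(uv)\})+1/L.
\]
Equivalently, the nonnegative function $Y_{uv}=\alpha_{\{v,c(uv)\}}f_u+\beta_{\{u,c(uv)\}}f_v$ satisfies
$Y_{uv}\ge f_v-f_u+1/L$. Put $Y=\sum_{uv}\E Y_{uv}$, the sum being over all arcs. As in-degrees equal out-degrees,
$\sum_{uv}(f_v-f_u)=0$ for every $S$, and so $\sum_{uv}|f_v-f_u|=2\sum_{uv}\max(f_v-f_u,0)$. Therefore
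\begin{equation}\label{e:Y}
Y\ge\frac mL\qquad\text{and}\qquad\sum_{uv}\E|f_u-f_v|\le2Y.
\end{equation}

Next we bound $Y$ from above. Since $c$ is proper,
\[
M_u^+=\{\{v,c(uv)\}:uv\in E(H)\}\qquad\text{and}\qquad M_u^-=\{\{v,c(vu)\}:vu\in E(H)\}
\]
are pairings of size $d_u$. For the same reason, no pair lies in two of the $M_u^+$, or in two of the $M_u^-$.
Apply the first inequality of Lemma~\ref{l:expand} to $f_u$ and $M_u^+$, and the second to $f_u$ and $M_u^-$.
Summing over $u$ gives
\begin{equation}\label{e:upper}
Y\le\sum_uI(f_u)+|Q^+|+|Q^-|,\qquad\text{where }Q^\pm=\sum_u\E[f_ug_{M_u^\pm}].
\end{equation}
Without the terms $Q^\pm$, integration over $t$ would give $m/L\le n$, that is, $L\ge d$. To estimate them, set
\[
\delta=d/2,\qquad\lambda=2\log d,\qquad\kappa=\sqrt{\lambda/\delta},\qquad\eta=\kappa/q,
\]
and suppose for now that $\eta\le1/22$. Fix a sign, and write $g_u=g_{M_u^\pm}$. Comparing $u$ with each of its
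out-neighbors $w$, we have
\begin{equation}\label{e:split}
Q^\pm=\sum_{uw\in E(H)}\frac{\E[(f_u-f_w)g_u]}{d_u}+\sum_w\ \sum_{u:\,uw\in E(H)}\frac{\E[f_wg_u]}{d_u}.
\end{equation}
Since $\eta\le1$, we have $q^2d_u\ge\lambda$. By Lemma~\ref{l:small}(i) and \eqref{e:Y}, the first sum has absolute
value at most $4\eta(2Y+me^{-\lambda})$.

For the second sum, put $\rho_w=\delta\sum_{u:\,uw\in E(H)}d_u^{-2}$, so that $\sum_w\rho_w=\sum_u\delta/d_u\le n$.
For each $w$, apply Lemma~\ref{l:small}(ii) to the inner sum, with weights $1/d_u$. The coefficient of $I(f_w)$ is
at most
\[
2\kappa\sqrt{\rho_w/q}+2\kappa^2/q\le\kappa\rho_w+\eta+2\kappa\eta\le\kappa\rho_w+2\eta,
\]
and the remaining terms add up, over all $w$, to $2me^{-\lambda}/q$. Now $me^{-\lambda}=m/d^2\le Y/d$ by
\eqref{e:Y}, so $(4\eta+2/q)me^{-\lambda}\le\eta Y(4+2/\kappa)/d\le\eta Y$ for large $d$. Altogether,
\eqref{e:split} yields
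\[
|Q^\pm|\le9\eta Y+\sum_w(\kappa\rho_w+2\eta)I(f_w).
\]
Substituting into \eqref{e:upper}, we get $(1-18\eta)Y\le(1+4\eta)\sum_w(1+2\kappa\rho_w)I(f_w)$, and hence
\[
(1-22\eta)\frac mL\le\sum_w(1+2\kappa\rho_w)I(f_w).
\]
This last inequality also holds when $\eta>1/22$, as its left side is then negative. Integrate it over
$\kappa\le t\le1-\kappa$. By \eqref{e:russo}, and since $\int_\kappa^{1-\kappa}dt/q\le2\log(1/\kappa)$,
\[
\big(1-2\kappa-44\kappa\log(1/\kappa)\big)\frac mL\le(1+2\kappa)n.
\]
Thus $L\ge d\,(1-O(\kappa\log(1/\kappa)))=d-O(\sqrt d\log^{3/2}d)$.
\end{proof}

\section{Trees}

Let $T$ be a tree with $k\ge2$ edges and maximum degree $\Delta$. The Erd\H os--S\'os theorem~\cite{RS,Wo} states
that $\ex(n,T)\le(k-1)n/2$, and disjoint copies of $K_k$ show that $\ex^*(n,T)\ge\ex(n,T)\ge(k-1)n/2-O(k^2)$. In
the rainbow setting, Montgomery, Pokrovskiy and Sudakov~\cite{MPS} proved that a properly colored complete graph
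on $(1+o(1))k$ vertices contains a rainbow $T$, and Crawford, Sankar, Schildkraut and Spiro~\cite{CSSS} proved the
same for the $k$-dimensional hypercube. When $\Delta$ is not too large, we can allow any host graph of average
degree $(1+o(1))k$.

\begin{theorem}\label{t:trees}
For every $\varepsilon>0$ there is a $\gamma>0$ such that the following holds. If $T$ is a tree with $k\ge2$ edges
and maximum degree $\Delta\le\gamma\sqrt{k/\log k}$, then for all $n$,
\[
\ex^*(n,T)\le(1+\varepsilon)\frac{kn}2.
\]
\end{theorem}

Throughout this section, $\xi$ and $\gamma$ are positive numbers smaller than a suitable absolute constant, and
$\Delta\le\gamma\sqrt{k/\log k}$. Also, $G$ is a properly colored graph with $n$ vertices, average degree
$d\ge k$ and minimum degree at least $k/2$. We write $\Gamma(v)$ for the neighborhood of $v$ and $d_v$ for its
degree, and let $\pi(v)=d_v/(dn)$ be the stationary distribution of the simple random walk on $G$.

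For increasing $f:2^\Omega\to\{0,1\}$, define $\tau(f)=\int_0^1(1-\E f)\,dt$. Integration by parts gives
\begin{equation}\label{e:parts}
\int_0^1tI(f)\,dt\le\tau(f),\qquad\int_0^1(1-t)I(f)\,dt\le1-\tau(f).
\end{equation}
For a rooted tree $R$, let $f_{R,v}(S)$ be $1$ if $G$ has a rainbow copy of $R$ rooted at $v$ whose other vertices,
and whose colors, all lie in $S$, and let it be $0$ otherwise. Put
\[
\tau(R)=\sum_v\pi(v)\tau(f_{R,v}).
\]
A single vertex has $\tau=0$, and if $\tau(R)<1$ then $G$ contains a rainbow $R$. We will build $T$ by two
operations, and bound the effect of each on $\tau$. The first bound is the block exchange from the proof of the
Erd\H os--S\'os theorem~\cite{Wo} (see also~\cite{MV,RS}), which we reproduce in our notation.

\begin{lemma}\label{l:glue}
If $R$ is formed by identifying the roots of two otherwise disjoint rooted trees $R_1$ and $R_2$, and is rooted
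at the common vertex, then $\tau(R)\le\tau(R_1)+\tau(R_2)$.
\end{lemma}

\begin{proof}
Fix $v$, and write $f,f_1,f_2$ for $f_{R,v},f_{R_1,v},f_{R_2,v}$. If $A$ and $B$ are disjoint and
$f_1(A)=f_2(B)=1$, then $f(A\cup B)=1$. Let $N=|\Omega|$. Since $\int_0^1t^j(1-t)^{N-j}dt=j!(N-j)!/(N+1)!$, the
number $(N+1)!\,\tau(f)$ counts the orderings of $\Omega$ with a marked initial segment (possibly empty) on which
$f=0$. In at most $(N+1)!\,\tau(f_1)$ of these, $f_1$ also vanishes on the marked segment. Write any other as
$ABC$, where $AB$ is marked and $A$ is the shortest initial segment with $f_1(A)=1$. Then $f_2(B)=0$. Map this
ordering to $BAC$, with $B$ marked. The map is injective, since $A$ is the shortest initial segment of $AC$ on
which $f_1=1$. Hence $\tau(f)\le\tau(f_1)+\tau(f_2)$, and we average over $v$.
\end{proof}

The second operation adds a path with shallow trees hanging from it, and this is where the work lies.

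\begin{lemma}\label{l:key}
Let $U$ be a subtree of $T$ made up of a path $x_0\cdots x_r$, where $r\ge0$, and vertex-disjoint trees
$B_0,\ldots,B_r$, where $B_i$ is rooted at $x_i$ and has height at most $\xi k$. Let $R$ be a tree rooted at $x_0$
that meets $U$ only in $x_0$, and let $R'=R\cup U$, rooted at $x_r$. Then
\[
\tau(R')\le\tau(R)+\big(1+O(\xi^{1/3})\big)\frac{e(U)}d+O(\gamma^{1/6}).
\]
\end{lemma}

We first show how the theorem follows from these two lemmas. A vertex will count as one of its own descendants.

\begin{proof}[Proof of Theorem~\ref{t:trees}]
Given a properly colored graph of average degree greater than $(1+\varepsilon)k$, let $G$ be a subgraph of largest
average degree. Then $d>(1+\varepsilon)k$, and $G$ has minimum degree at least $d/2$.

Root $T$ anywhere, and let $T_x$ be the tree of descendants of $x$, rooted at $x$. Call $x$ {\it heavy} if $T_x$ has
more than $\xi k$ vertices. For heavy $x$, let $B(x)$ be the tree spanned by $x$ and the $T_y$ for those children
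$y$ of $x$ that are not heavy. Its height is at most $\xi k$. Call a heavy vertex a {\it node} if it is the root,
or if it does not have exactly one heavy child. The heavy vertices form a subtree containing the root, and at most
$(k+1)/(\xi k)$ of them have no heavy child. So there are $O(1/\xi)$ nodes.

If $x$ is a node, then $T_x$ is obtained by gluing together, at $x$, the tree $B(x)$ and the trees $T_y+xy$ for the
heavy children $y$ of $x$. Lemma~\ref{l:key} applies to $R'=B(x)$, with $r=0$ and $R$ a single vertex. It also
applies to $R'=T_y+xy$, as follows. Starting at $y$, descend through heavy vertices to the first node $x_0$
(possibly $y$ itself), and let $x_0\cdots x_r$ be the path from $x_0$ to $x$. Take $R=T_{x_0}$, take $B_i=B(x_i)$
for $0<i<r$, and let $B_0$ and $B_r$ be single vertices.

Work upwards through the nodes, using Lemma~\ref{l:glue} for the gluing. Lemma~\ref{l:key} is used $O(1/\xi)$
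times, and the trees $U$ involved partition $E(T)$. Therefore
\[
\tau(T)\le\frac{1+O(\xi^{1/3})}{1+\varepsilon}+O(\gamma^{1/6}/\xi).
\]
This is less than $1$ if we choose first $\xi$ and then $\gamma$ small enough, so $G$ contains a rainbow $T$.
\end{proof}

It remains to prove Lemma~\ref{l:key}. At each step of the stationary random walk, the reciprocal of the number
of choices has mean $\sum_v\pi(v)/d_v=1/d$. We need a random rainbow path that does nearly as well.

\begin{lemma}\label{l:walk}
Let $h\le\xi k$, let $b_0,\ldots,b_{h-1}\ge0$, and put $b=\sum_ib_i$. To each rainbow path $z=v_0\cdots v_i$ in $G$
with $0\le i<h$ we can assign a set $N(z)$ of at least $k/4$ vertices $u$, each making $zu$ a rainbow path, so that
the following holds. If $v_0$ has distribution $\pi$, and each $v_{i+1}$ is chosen uniformly from
$N(v_0\cdots v_i)$, then
\[
\E\sum_{i=0}^{h-1}\frac{b_i}{|N(v_0\cdots v_i)|}\le\big(1+O(\xi^{1/3})\big)\frac bd.
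\]
\end{lemma}

\begin{proof}
Call $N$ {\it admissible} for $z$ if $|N|\ge k/4$ and $zu$ is a rainbow path for all $u\in N$. Such sets exist,
since at most $2h\le k/4$ neighbors of the last vertex fail to extend $z$. Put $\omega(z)=0$ if $z$ has length $h$.
If $z$ has length $i<h$, put
\[
\omega(z)=\min_{N\text{ admissible}}\frac1{|N|}\Big(b_i+\sum_{u\in N}\omega(zu)\Big),
\]
and let $N(z)$ attain the minimum. Then $0\le\omega(z)\le4b/k$, and the expectation in the statement equals
$\sum_v\pi(v)\omega(v)$.

Let $W_{i,v}(S)$ be the maximum of $\omega(z)$ over the rainbow paths $z$ of length $i$ that end at $v$ and have
all their other vertices and all their colors in $S$, or $0$ if there are none. This function is increasing, and
does not depend on whether $v\in S$. Also $W_{0,v}=\omega(v)$ and $W_{h,v}=0$. Let $A_v$ be the set of
$u\in\Gamma(v)$ such that neither $u$ nor $c(uv)$ is in $S$. If $|A_v|\ge k/4$, then $A_v$ is admissible for every
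path in the definition of $W_{i,v}(S)$, and so for $i<h$,
\[
\sum_{u\in A_v}W_{i,v}(S)\le b_i+\sum_{u\in A_v}W_{i+1,u}(S\cup\{v,c(uv)\}).
\]
If $|A_v|<k/4$, the left side is at most $b$. For $t\le1/8$ this has probability at most $e^{-c_0k}$, for an
absolute constant $c_0>0$, because $|A_v|$ is binomial with mean $(1-t)^2d_v\ge3k/8$. Taking expectations and
dividing by $(1-t)^2$, we get
\[
\sum_{u\in\Gamma(v)}\E W_{i,v}(S\setminus\{u,c(uv)\})\le\frac{b_i+be^{-c_0k}}{(1-t)^2}
+\sum_{u\in\Gamma(v)}\E W_{i+1,u}(S\cup\{v,c(uv)\}).
\]
Sum over $v$, and use the last assertion of Lemma~\ref{l:expand} on both sides. This gives
\[
\sum_vd_v\,\E(W_{i,v}-W_{i+1,v})\le n\,\frac{b_i+be^{-c_0k}}{(1-t)^2}+\frac2q\sum_v\big(I(W_{i,v})+I(W_{i+1,v})\big).
\]
Now sum over $i$, and average over $t\in[a,2a]$, where $a=\xi^{1/3}$. In this range $q\ge a/2$, and each
$I(W_{i,v})$ has integral at most $4b/k$. Hence
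\[
\sum_vd_v\omega(v)\le nb\left(\frac{1+he^{-c_0k}}{(1-2a)^2}+\frac{32h}{a^2k}\right)=\big(1+O(\xi^{1/3})\big)nb.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
Call $x_0\cdots x_r$ the {\it spine}. The words parent, child and descendant will refer to the rooted trees $B_i$.
Set
\[
a=\gamma^{1/6},\qquad\lambda=2\log k,\qquad\kappa=\sqrt{(\log k)/k},\qquad s=\lceil\sqrt\gamma/\kappa\rceil.
\]
Then $\kappa\le\kappa\Delta\le\gamma$, so $s\kappa\le2\sqrt\gamma$ and $\Delta/s\le\sqrt\gamma$. For $a\le t\le1-a$
we have $q\ge a/2$ and $q^2k/4\ge\lambda$.

\medskip
\noindent{\bf Step 1: A random sequence of functions.} We define a random homomorphism $\phi:U\to G$, independent
of $S$ and not necessarily injective. Map the spine to a simple random walk started from $\pi$. For each $i$, apply
Lemma~\ref{l:walk} with $b_j$ the number of vertices of $B_i$ at depth $j+1$, and use the resulting sets to map
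$B_i$ from its root outwards. That is, if $y$ is a child of $x$, and $z$ is the image of the path from $x_i$ to $x$,
choose $\phi(y)$ uniformly from $N_y=N(z)$, with fresh randomness. Each $\phi(x_i)$ has distribution $\pi$, so
\begin{equation}\label{e:cost}
\E\sum_{y\text{ not on the spine}}\frac1{|N_y|}\le\big(1+O(\xi^{1/3})\big)\frac{e(U)-r}d.
\end{equation}

Let $y_0,\ldots,y_J$ be the walk in $U$ that starts at $x_0$, makes a depth-first tour of $B_0$, steps to $x_1$,
tours $B_1$, and so on, until it has toured $B_r$ and is back at $x_r$. The children of each vertex are visited in
nonincreasing order of their number of descendants. If $y_j\in B_i$, the {\it stack} at time $j$ is the path from
$x_i$ to $y_j$. Its image $Z_j$ under $\phi$ is a rainbow path.

Let $R_j$ consist of $R$ and the edges traversed up to time $j$. Put $f_j(S)=1$ if $G$ has a rainbow copy of $R_j$
that agrees with $\phi$ on the stack and, apart from the vertices and colors of $Z_j$, uses only vertices and colors
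in $S$. Otherwise put $f_j(S)=0$. Then $f_j$ is increasing, and it depends on $\phi$ only through $Z_j$. Moreover
$f_0=f_{R,\phi(x_0)}$ and $f_J=f_{R',\phi(x_r)}$. Write $\av X=\int_a^{1-a}\E X\,dt$, where the expectation is over
both $\phi$ and $S$. Then
\begin{equation}\label{e:telescope}
\tau(R')-\tau(R)\le2a+\sum_{j<J}\av{f_j-f_{j+1}}.
\end{equation}

\medskip
\noindent{\bf Step 2: The cost of one move.} Let $v=\phi(y_j)$ and $u=\phi(y_{j+1})$, and put $p=\{u,c(uv)\}$ and
$p'=\{v,c(uv)\}$. If $y_{j+1}$ is a child of $y_j$, then $p$ avoids the vertices and colors of $Z_j$, and adding the
edge $vu$ to a copy of $R_j$ shows that $f_{j+1}(S)\ge f_j(S\setminus p)$. If $y_{j+1}$ is the parent of $y_j$, then
only the stack changes, and $f_{j+1}(S\cup p')\ge f_j(S)$. If the move is along the spine, then both stacks are single
vertices, and adding $vu$ shows that $f_{j+1}(S\cup p')\ge f_j(S\setminus p)$. In these three cases, $f_j-f_{j+1}$ is
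at most
\[
\beta_pf_j,\qquad\alpha_{p'}f_{j+1},\qquad\beta_pf_j+\alpha_{p'}f_{j+1},
\]
respectively. Call each of these nonnegative $\alpha$- and $\beta$-terms a {\it charge}, and say that a charge is made
at time $j$ if it involves $f_j$. Each edge of $U$ produces one charge of each kind, and at most two charges are made
at any time.

Consider a charge made at time $j$. Given $Z_j$, with $v=\phi(y_j)$, its pair is uniformly distributed on a pairing
\[
M=\{\{u,c(uv)\}:u\in N\},
\]
where $N$ is determined by $Z_j$ and $|N|\ge k/4$. Indeed, for an edge from $y_j$ to a child $y$ we have $N=N_y$.
For a spine edge we have $N=\Gamma(v)$, since the stationary walk is reversible. By Lemma~\ref{l:expand} and
\eqref{e:parts}, the charge satisfies
\begin{equation}\label{e:charge}
\av{\beta_pf_j}\le\E\frac{\tau(f_j)}{|M|}+Q\qquad\text{or}\qquad\av{\alpha_pf_j}\le\E\frac{1-\tau(f_j)}{|M|}+Q,
\end{equation}
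according to its kind, where $p$ now denotes its pair and
\[
Q=\int_a^{1-a}\left|\E\frac{f_jg_M}{|M|}\right|dt.
\]
We call $Q$ the {\it error} of the charge, and the other term its {\it main term}. Lemma~\ref{l:expand} and
\eqref{e:russo} give the crude bound $Q\le8/(ak)$. So the right sides of \eqref{e:charge}, over all of the at most $2k$
charges, add up to $O(1/a)$. This bounds the sum of the positive parts of the differences $f_j-f_{j+1}$. Since these
differences sum to $f_0-f_J\ge-1$, we obtain
\begin{equation}\label{e:variation}
K:=\sum_{j<J}\av{|f_j-f_{j+1}|}=O(1/a).
\end{equation}

\medskip
\noindent{\bf Step 3: The main terms.} If $j\le j'$ and $y_j=y_{j'}$, then $Z_j=Z_{j'}$ and $R_j\subseteq R_{j'}$, so
$f_{j'}\le f_j$ and $\tau(f_j)\le\tau(f_{j'})$. An edge from a vertex to its child $y$ has its $\beta$-charge and its
$\alpha$-charge at two such times $j<j'$, in that order. Their main terms therefore add up to at most $\E(1/|N_y|)$.

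We group the charges of spine edges by the vertex at which they are made. Those at $x_0$ and $x_r$ have main terms
$O(1/k)$. For $0<i<r$, there is an $\alpha$-charge at the time $j$ of the first visit to $x_i$, and a $\beta$-charge at
the time $j'$ of the last. Their main terms add up to
\[
\E\frac{1+\tau(f_{j'})-\tau(f_j)}{d_{\phi(x_i)}}\le\frac1d+\frac2k\big(2a+\av{f_j-f_{j'}}\big).
\]
The intervals $[j,j']$ for different $i$ are disjoint, so the spine contributes at most $r/d+4a+O((K+1)/k)$. By
\eqref{e:cost} and \eqref{e:variation}, the sum of all main terms is at most
\begin{equation}\label{e:main}
\big(1+O(\xi^{1/3})\big)\frac{e(U)}d+O\left(a+\frac1{ak}\right).
\end{equation}

\medskip
\noindent{\bf Step 4: The errors.} Call a time $j$ {\it good} if $y_j\notin\{x_0,x_r\}$ and $j$ differs by less than $s$
from the time of the first or the last visit to $y_j$. Call it {\it bad} otherwise.

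At most $2(\Delta+1)$ times are spent at $x_0$ and $x_r$. At any other bad time $j$, the walk is about to enter a child
$y$ of $y_j$ that is not its first child, and at least $s$ moves remain until the last visit to $y_j$. By the order of
the tour, $y$ has at least $s/(2\Delta)$ descendants; call a non-spine vertex with this property {\it large}. From $y$,
pass to first children for as long as they are large. We end at a large vertex with no large child. From this vertex
we can recover $y$, and hence $j$, by climbing until we reach a vertex that is not a first child. Large vertices with no
large child have disjoint sets of descendants, so there are at most $2\Delta k/s$ of them. Thus there are
$O(\sqrt\gamma\,k)$ bad times. By the crude bound, the errors at bad times add up to $O(\sqrt\gamma/a)$.

Now take a charge made at a good time $j$. Choose $j^*$ with $|j-j^*|\le s$ to be either the time just before the first
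visit to $y_j$, or the time just after the last. As in \eqref{e:split}, we write $f_j=(f_j-f_{j^*})+f_{j^*}$.
Lemma~\ref{l:small}(i), applied with $\phi$ fixed, gives
\[
\left|\E\frac{(f_j-f_{j^*})g_M}{|M|}\right|=O(\kappa/a)\big(\E|f_j-f_{j^*}|+k^{-2}\big).
\]
For the other part, note that $y_{j^*}$ is a neighbor of $y_j$ on the spine if $y_j$ is on the spine, and is the parent of
$y_j$ otherwise. Condition on $Z_{j^*}$. In either case $f_{j^*}$ is then fixed, and $v=\phi(y_j)$ is uniform on a set
$N^*$ of size at least $k/4$. Also $v$ determines $Z_j$, and hence the pairing $M=M_v$. As $c$ is proper, no pair lies in
two of the $M_v$. Apply Lemma~\ref{l:small}(ii) with $\mu_v=1/(|N^*||M_v|)$, for which $\sum_v\mu_v^2\le(4/k)^3$,
$\max_v\mu_v\le(4/k)^2$ and $\sum_v\mu_v|M_v|=1$. After averaging over $Z_{j^*}$, we get
\[
\left|\E\frac{f_{j^*}g_M}{|M|}\right|=O\left(\frac\kappa{ak}\right)\big(\E I(f_{j^*})+1\big).
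\]
Adding the two estimates and integrating, we find that $Q=O(\kappa/a)(\av{|f_j-f_{j^*}|}+1/k)$. Each move of the walk
lies between $j$ and $j^*$ for at most $2s$ values of $j$. By \eqref{e:variation}, the errors at good times therefore add
up to
\[
O(\kappa/a)(sK+1)=O(\sqrt\gamma/a^2).
\]

Combining these bounds with \eqref{e:telescope}, \eqref{e:charge} and \eqref{e:main}, and using $1/k=O(\gamma)$, we
conclude that
\[
\tau(R')-\tau(R)\le\big(1+O(\xi^{1/3})\big)\frac{e(U)}d+O\left(a+\frac{\sqrt\gamma}{a^2}\right).
\]
Since $a=\gamma^{1/6}$, the lemma follows.
\end{proof}

It is conjectured that $\ex^*(n,P_l)=ln/2+O_l(1)$ for every $l\ge3$ (see~\cite{H}). Theorem~\ref{t:paths} confirms this
up to a factor $1+o(1)$ as $l\to\infty$, but does not settle it. Similarly, it is asked in~\cite{CSSS} whether minimum
degree $k+O(1)$ forces a rainbow copy of every tree with $k$ edges. Theorem~\ref{t:trees} gives an asymptotic answer,
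assuming only average degree, when $\Delta=o(\sqrt{k/\log k})$. We do not know whether this restriction on $\Delta$ can be
removed.

\begin{thebibliography}{99}

\bibitem{APS} N. Alon, A. Pokrovskiy and B. Sudakov, Random subgraphs of properly edge-coloured complete graphs and long
rainbow cycles, {\it Israel J. Math.} {\bf 222} (2017), 317--331.

\bibitem{BMMP} C. Bowtell, R. Montgomery, A. M\"uyesser and A. Pokrovskiy, A proof of Andersen's rainbow path conjecture
for large $n$, arXiv:2608.06369.

\bibitem{BFMPY} M. Buci\'c, B. Frederickson, A. M\"uyesser, A. Pokrovskiy and L. Yepremyan, Towards Graham's rearrangement
conjecture via rainbow paths, arXiv:2503.01825.

\bibitem{CSSS} N. Crawford, M. Sankar, C. Schildkraut and S. Spiro, Rainbow trees in hypercubes, arXiv:2508.14186.

\bibitem{EG} P. Erd\H os and T. Gallai, On maximal paths and circuits of graphs, {\it Acta Math. Acad. Sci. Hungar.}
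{\bf 10} (1959), 337--356.

\bibitem{EGM} B. Ergemlidze, E. Gy\H ori and A. Methuku, On the rainbow Tur\'an number of paths, {\it Electron. J. Combin.}
{\bf 26}(1) (2019), P1.17.

\bibitem{H} A. Halfpap, The rainbow Tur\'an number of $P_5$, {\it Australas. J. Combin.} {\bf 87} (2023), 403--422.

\bibitem{JPS} D. Johnston, C. Palmer and A. Sarkar, Rainbow Tur\'an problems for paths and forests of stars,
{\it Electron. J. Combin.} {\bf 24}(1) (2017), P1.34.

\bibitem{JR} D. Johnston and P. Rombach, Lower bounds for rainbow Tur\'an numbers of paths and other trees,
arXiv:1901.03308.

\bibitem{KMSV} P. Keevash, D. Mubayi, B. Sudakov and J. Verstra\"ete, Rainbow Tur\'an problems,
{\it Combin. Probab. Comput.} {\bf 16} (2007), 109--126.

\bibitem{MPS} R. Montgomery, A. Pokrovskiy and B. Sudakov, Embedding rainbow trees with applications to graph labelling and
decomposition, {\it J. Eur. Math. Soc.} {\bf 22} (2020), 3101--3132.

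\bibitem{MV} D. Mubayi and J. Verstra\"ete, Erd\H os--S\'os for digraphs, arXiv:2609.10987.

\bibitem{RS} O. Riordan and A. Scott, A short proof of the Erd\H os--S\'os conjecture, arXiv:2609.15893.

\bibitem{Wi} C. Wilson, Rainbow paths in directed graphs, arXiv:2609.06706.

\bibitem{Wo} D. R. Wood, The Erd\H os--S\'os theorem, arXiv:2609.17877.

\end{thebibliography}

\end{document}
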